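\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\title{A short proof of the resonance gap for conic diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hillairet and Wunsch showed that, on a nontrapping manifold with cone
points and Euclidean ends, the resonances nearest the real axis lie at
quantized positions on a logarithmic curve, with a logarithmic gap
beneath it. We give a short proof, which reduces the problem to a
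linear system with one unknown for each oriented geodesic between cone
points. We also correct the width of the gap in one degenerate
configuration, which cannot occur on surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a manifold of dimension $n\geq2$ with Euclidean ends and
finitely many cone points $Y_\alpha$, and let $\Delta\geq0$ be its
Friedrichs Laplacian. An \emph{edge} is an oriented geodesic that runs
through $X^\circ$ from a cone point to a cone point, possibly the same
one. We work under the hypotheses of Hillairet--Wunsch \cite{HW}, whose
terms are explained in \S\ref{sec:geometry}:
\begin{itemize}
\item[(H1)] Every geodesic, followed in either direction, reaches a
cone point or escapes to infinity.
\item[(H2)] The set of edges is finite and nonempty, and no two of
their endpoints (equal or not) are $\pi$-related.
\item[(H3)] The cone points are not conjugate along any
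edge.\footnote{This assumption of \cite{BW} is not repeated in the
introduction of \cite{HW}, but it is used in \cite[\S8]{HW}, where the
critical point of the phase $\phi_f$ is taken to be nondegenerate.}
\item[(H4)] Distinct edges of the greatest length $L_0$ end at distinct
cone points.
\end{itemize}
Edges of length $L_0$ will be called \emph{maximal}. Write $2L'$ for the
greatest length below $2L_0$ of a path made of two edges ($L'=0$ if
there is none), and put
\[
\Lambda=\min\Big\{\frac n{2L_0},\frac{n-1}{2L'}\Big\},\qquad
\Lambda_*=\min\Big\{\Lambda,\ \min_{(e,f)}\frac{3(n-1)}{4L_0+2\ell_f}\Big\}.
\]
Here $\ell_f$ is the length of $f$, and $(e,f)$ runs over the
\emph{exceptional pairs} of edges of Definition~\ref{def:exc}. There are
no such pairs, so that $\Lambda_*=\Lambda$, unless $n\geq3$ and the
back-scattering coefficient of some maximal geodesic vanishes at exactly
one of its ends. In every case $\Lambda_*>(n-1)/2L_0$.

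\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H4)}. There are $\delta>0$ and, for each geodesic
$e$ of length $L_0$, a constant $C_e\in\mathbb C$ with the following
property. Let $\lambda_j$ be resonances with $|\Re\lambda_j|\to\infty$ and
\[
\limsup\Big(-\frac{\Im\lambda_j}{\log|\Re\lambda_j|}\Big)<\Lambda_* .
\]
Then this ratio converges to $(n-1)/2L_0$. Moreover, along a subsequence
and for some $e$ with $C_e\neq0$,
\begin{align*}
\Im\lambda_j&=-\frac{n-1}{2L_0}\log|\Re\lambda_j|
   +\frac{\log|C_e|}{2L_0}+O(|\Re\lambda_j|^{-\delta}),\\
|\Re\lambda_j|&\in-\frac{\arg C_e}{2L_0}+\frac\pi{L_0}\mathbb Z
   +O(|\Re\lambda_j|^{-\delta}).
\end{align*}
The constant $C_e$ is a nonzero multiple of the product of the
back-scattering coefficients at the two ends of $e$.
\end{theorem}

When there is no exceptional pair this is the main theorem of \cite{HW},
including its consequence for vanishing diffraction coefficients and its
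application, by doubling, to the exterior of polygons. In \cite{HW} the
result is stated with $\Lambda$ in all cases. We do not prove that
statement when exceptional pairs are present, because it can then be
false. The appendix, which is not used in the proof, gives an example
with $\Lambda_*<\Lambda$ and with resonances whose ratio tends to
$\Lambda_*$.

A logarithmic region free of resonances was first obtained by
Baskin--Wunsch \cite{BW}, and Galkowski \cite{Ga} found its generically
sharp width. Earlier, Burq \cite{Bu} had described strings of resonances
created by an analytic corner. The proof in \cite{HW} combines complex
scaling, propagation estimates of variable order, the microlocality of
$\sqrt\Delta$, extension operators and stationary phase with a complex
parameter, the diffractive propagator of Ford--Wunsch \cite{FW}, and a
monodromy matrix acting on jets of high order. We keep from \cite{HW} the
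idea of a linear system indexed by the edges, but use none of these
tools. The only results on cones that we quote are the normal form and
the qualitative propagation theorem of Melrose--Wunsch \cite{MW}, on
which \cite{HW} also rests.

The argument has three analytic steps. First we sum a lacunary sequence
of resonant states into one solution of the wave equation, so that
\cite{MW} applies as it stands (\S\ref{sec:wf}). This is a known device,
in the spirit of Lebeau \cite{Le}; for a direct semiclassical theory at
cone points see Hintz \cite{Hi}. It shows that the outgoing amplitudes
are smooth near the edges, and so by interpolation it is enough to
estimate them as distributions. Second, in this weak sense, passage
through a cone point is a matter of ordinary differential equations
(\S\ref{sec:vertex}). The leading term found there is due to
Cheeger--Taylor \cite{CT}. Comparison with the product cone by a
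multiplier estimate is the method of \cite{FW}, where the remainder gains
almost half a power of the frequency. We gain almost a whole power, in
line with the expansion of Yang \cite{Ya} on product cones. Third,
passage along an edge is computed by pairing with one WKB wave of real
frequency (\S\ref{sec:edge}). The theorem then follows by comparing
orders of growth (\S\ref{sec:proof}).

\section{Conic geometry}\label{sec:geometry}

The cone points are the components $Y_\alpha$ of the compact boundary
$Y=\pa X$. In a collar of $Y$ we have
\[
g=dr^2+r^2h(r),
\]
where $h(r)$ is a family of metrics on $Y$, smooth up to $r=0$, and the
only geodesics reaching $Y$ are the radial ones \cite[Theorem 1.2]{MW}.
We equip $Y$ with $h(0)$ and its measure $dy$. Two points of $Y$ are
\emph{$\pi$-related} if a geodesic of $Y$ of length $\pi$ joins them. For
large $R$, let $B_R$ be $X$ with the region $|x|\geq R$ of each end
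removed.

An edge $e$ starts at a point $y_e\in Y_{\alpha(e)}$ and ends at
$y_{\bar e}$, where $\bar e$ is the reversed edge. We write $f\to e$ if
$f$ ends at the cone point where $e$ starts. For $y'$ near $y_{\bar f}$,
the unit speed geodesic issuing from $y'$ crosses a small sphere
$\{r=r_1\}$ near $y_f$, with some angular momentum $\theta(y')$ (the
variable dual to $y$). Hypothesis (H3) means that
\begin{equation}\label{eq:nonconj}
\pa\theta/\pa y'\ \text{ is invertible at }y'=y_{\bar f}.
\end{equation}
This matrix does not depend on $r_1$, since $\theta(y_{\bar f})=0$ and
Hamilton's equations give $\dot\theta=O(|\theta|^2)$.

Put
\[
N=\big(\Delta_Y+(n-2)^2/4\big)^{1/2},\qquad S=-ie^{-i\pi N}.
\]
By propagation of singularities on $Y$, the kernel $S(y,y')$ is smooth
away from $\pi$-related pairs. By (H2) we may therefore define the
\emph{diffraction} and \emph{back-scattering coefficients}
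\[
D_{ef}=S(y_e,y_{\bar f})\quad(f\to e),\qquad D_e=D_{e\bar e}=S(y_e,y_e).
\]

\begin{defi}\label{def:exc}
Let $e$ be a maximal edge from $Y_\alpha$ to $Y_\beta$, and let $f$ be an
edge from $Y_\gamma$ to $Y_\beta$. The pair $(e,f)$ is \emph{exceptional}
if $\gamma\ne\alpha$, if $Y_\gamma$ is an endpoint of some maximal edge,
and if
\[
D_e\neq0,\qquad D_{\bar e}=0,\qquad D_{\bar ef}\neq0 .
\]
\end{defi}

Thus $f$ must be a loop or must join two different maximal geodesics. On
a circle of length $2\pi/b$, summing a geometric series gives
\[
S(y,y')=-\frac b{2\pi}\,\frac{\sin b\pi}{\cos b(y-y')-\cos b\pi}
\]
away from $\pi$-related pairs. This vanishes everywhere or nowhere, so
there are no exceptional pairs when $n=2$.

We now state the propagation theorem of \cite{MW}. For this formulation
see \cite[\S2.2]{BW} and, for regularity up to the cone point,
\cite[\S3]{Wu}. The null bicharacteristics over the curves
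$t\mapsto(t,r=t_0-t,y)$ and $t\mapsto(t,r=t-t_0,y)$, where $|t_0|<1$, are
called the rays \emph{incoming} and \emph{outgoing} at $y$.

\begin{prop}[\cite{MW}]\label{prop:MW}
Let $U$ be a finite energy solution of $(\pa_t^2+\Delta)U=0$ for $|t|<1$.
\begin{enumerate}
\item[(a)] If $\WF U$ contains no ray incoming at $Y_\alpha$, then it
contains no ray outgoing at $Y_\alpha$, and near $\{0\}\times Y_\alpha$
the function $U$ is smooth in $t$ with values in $L^2$.
\item[(b)] If $\WF U$ contains no ray incoming at a point $\pi$-related
to $y$, then there is an $s$ such that each point of a ray outgoing at
$y$ has a conic neighborhood in which
$(\pa_t+\pa_r)^l\pa_y^\gamma U\in H^s$ for all $l$ and $\gamma$.
\end{enumerate}
\end{prop}

By finite speed of propagation, $U$ need only be defined over a large
$B_R$.

\section{Analytic preliminaries}\label{sec:prelim}

Resonances are symmetric under $\lambda\mapsto-\bar\lambda$, and it is
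enough to show that each sequence as in Theorem~\ref{thm:main} has a
subsequence with the stated asymptotics. So we assume that
\[
\lambda_j=k_j-i\mu_j,\quad k_{j+1}\geq2k_j,\quad
0\leq\mu_j\leq\Lambda\log k_j,\quad \frac{\mu_j}{\log k_j}\to\nu<\Lambda_*,
\]
and we usually omit the index $j$. Set
\[
\tau_f=\nu\ell_f-\tfrac{n-1}2,\qquad \kappa=\nu L_0-\tfrac{n-1}2 .
\]
Since $\nu<n/2L_0$, we have $2\kappa<1$. Fix $\eta\in(0,1/2)$ so small
that $\{r\leq\eta\}$ lies in the collar and
\begin{equation}\label{eq:eta}
\ep:=\Lambda\eta<1/7,\qquad \sigma:=1-5\ep>2\kappa .
\end{equation}
Then $|e^{\pm i\lambda r}|\leq k^\ep$ for $r\leq\eta$. Focal points along
a geodesic are isolated, so we may also require that, for each edge $f$,
the point $p_f=(\eta/2,y_f)$ is not a focal point of the geodesics
issuing from $Y$ near $\bar f$.

The \emph{order} of a sequence of numbers is
$\ord x=\limsup\log|x|/\log k$. The order of a sequence of distributions
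$F$ is the supremum of $\ord\langle F,\varphi\rangle$ over test functions
$\varphi$. We write $F=O(k^{m+0})$ for $\ord F\leq m$, and call $F$
\emph{negligible} if $\ord F=-\infty$. By the Banach--Steinhaus theorem,
if $m'>\ord F$, then on each compact set $k^{-m'}F$ is bounded in some
$H^{-M}$. A sequence of smooth functions is \emph{tame} if there is one
exponent $C$ such that each derivative is locally uniformly $O(k^C)$.

\begin{lemma}\label{lem:interp}
If $F$ is tame and $m'>\ord F$, then each derivative of $F$ is locally
uniformly $O(k^{m'})$.
\end{lemma}
\begin{proof}
For a cutoff $\chi$ we have
$\|\chi F\|_{H^p}\leq\|\chi F\|_{H^{-M}}^{1-\vartheta}\|\chi F\|_{H^P}^\vartheta$
with $\vartheta=(p+M)/(P+M)$. Take $P$ large.
\end{proof}

Let $u=u_j\neq0$ be a resonant state, taken in the range of the leading
Laurent coefficient of the continued resolvent at $\lambda_j$; see
\cite[Chapter 4]{DZ}. It lies locally in the domain of $\Delta$ and
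solves $(\Delta-\lambda^2)u=0$. If $\chi$ has compact support in $B_R$
and equals $1$ near the non-Euclidean part of $X$, then on each end
\begin{equation}\label{eq:out}
(1-\chi)u=-R_0(\lambda)[\Delta,\chi]u .
\end{equation}
Here $R_0(\lambda)$ is the free resolvent, whose kernel off the diagonal
is $e^{ik|x-x'|}$ times a tame function. We normalize
$\|u\|_{L^2(B_R)}=1$. By \eqref{eq:out} and elliptic estimates, $u$ is
polynomially bounded in $H^1(B_{2R})$.

We write $\WF_hu$ for the semiclassical wavefront set over the interior
of $B_{2R}$, with $h=1/k$. Thus $(x,\zeta)\notin\WF_hu$ if, for some
cutoff $\chi$ equal to $1$ near $x$, we have
$\widehat{\chi u}(k\zeta')=O(k^{-\infty})$ uniformly for $\zeta'$ near
$\zeta$. In the collar we write $d\mathrm{vol}=\Omega\,dr\,dy$ and put
\[
v=\Omega^{1/2}u .
\]

\section{The wavefront set of a resonant state}\label{sec:wf}

\begin{prop}\label{prop:wf}
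\mbox{}
\begin{enumerate}
\item[(i)] $\WF_hu$ is a union of lifted unit speed geodesics issuing from
cone points. In particular, in the collar it contains $(r,y,-dr)$ only if
$y=y_{\bar f}$ for some edge $f$.
\item[(ii)] $\WF_hu$ contains at least one edge.
\item[(iii)] Near each $p_e$ there is a tame function $s_e$ such that
$(p_e,dr)\notin\WF_h(v-e^{i\lambda r}s_e)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $K$ large, $U=\sum_jk_j^{-K}e^{-i\lambda_jt}u_j$ is a finite energy
solution of the wave equation on $(-1,1)\times B_{2R}$. For
$0\leq\phi\in C_c^\infty(-1,1)$, $\phi\not\equiv0$, and $c\in\mathbb R$,
\begin{equation}\label{eq:dict}
\int\phi(t)e^{ict}U\,dt=\sum_jk_j^{-K}\hat\phi(\lambda_j-c)\,u_j,\qquad
|\hat\phi(\lambda_j-c)|\leq C_Pk_j^\Lambda\langle k_j-c\rangle^{-P}
\end{equation}
for every $P$. For any fixed $c_0>0$, the terms with $|k_j-c|\geq c_0|c|$
sum to $O(|c|^{-\infty})$. At $c=k_j$ only the $j$th term remains, and its
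coefficient is at least a constant times $k_j^{-K-\Lambda}$. Multiply
\eqref{eq:dict} by a cutoff and take the Fourier transform in $x$. Since
$\WF U$ lies in the characteristic set, we obtain
\[
\WF U=\{(t,x;-c,c\zeta):\ |t|<1,\ c>0,\ (x,\zeta)\in\WF_hu\}.
\]
Hence $|\zeta|=1$ on $\WF_hu$, and by H\"ormander's propagation theorem
$\WF_hu$ is invariant under the geodesic flow.

By \eqref{eq:out} and nonstationary phase, $x\cdot\zeta>0$ on $\WF_hu$ over
$R<|x|<2R$. A geodesic that comes in from infinity has $x\cdot\zeta<0$ as it
enters this shell. With (H1), this proves (i).

If $\WF_hu$ contains no edge, then $\WF U$ contains no incoming ray. By
Proposition~\ref{prop:MW}(a) and (i), $\WF U$ is empty and $U$ is smooth
near $t=0$ with values in $L^2(B_R)$. Then \eqref{eq:dict} gives
$\|u\|_{L^2(B_R)}=O(k^{-\infty})$, a contradiction. This proves (ii).

By (i) and (H2), Proposition~\ref{prop:MW}(b) applies at $y_e$. Take
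$\phi$ supported near $t=\eta/2$, and a cutoff $\chi$ with small support,
equal to $1$ near $p_e$. Then \eqref{eq:dict} at $c=k$ gives, for some
$C,c_0>0$ and all $P$,
\[
|\widehat{\chi v}(\zeta)|\leq C_Pk^C\langle\zeta-k\,dr\rangle^{-P}
\qquad\text{when }|\zeta-k\,dr|\leq c_0k .
\]
Define $e^{i\lambda r}s_e$ by cutting off $\widehat{\chi v}$ smoothly to
this ball. This proves (iii).
\end{proof}

\section{Passage through a cone point}\label{sec:vertex}

\begin{prop}\label{prop:vertex}
There is a sequence $a\in\mathcal D'(Y)$ such that
$m_\alpha:=\ord(a|_{Y_\alpha})<\infty$ and, as distributions on
$(0,\eta)\times Y_\alpha$,
\[
e^{i\lambda r}v=a+O(k^{m_\alpha-1+4\ep+0}),\qquad
e^{-i\lambda r}v=Sa+O(k^{m_\alpha-1+4\ep+0}).
\]
\end{prop}

\begin{proof}
We work on one $Y_\alpha$, with the norms
$\|\cdot\|_M=\|(1+N)^{-M}\cdot\|_{L^2(Y_\alpha)}$. Let $w=r^{-1/2}v$. A
prime denotes $\pa_r$ and a dot denotes $r\pa_r$. Since $\Omega/r^{n-1}$
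is smooth and equals $1$ at $r=0$, the equation for $u$ takes the two
forms
\begin{equation}\label{eq:ode}
v''+\lambda^2v=r^{-2}(N^2-\tfrac14+rQ)v,\qquad
\ddot w+(\lambda^2r^2-N^2)w=rQw,
\end{equation}
where $Q=Q(r)$, $0\leq r\leq\eta$, is a smooth family of second order
differential operators on $Y_\alpha$. The $H^1$ bound on $u$, together
with Hardy's inequality if $n\geq3$, gives
\[
\int_0^\eta(\|\dot w\|_0^2+\|Nw\|_0^2)\,\frac{dr}r\lesssim k^C,
\qquad\text{and hence}\qquad \|w(r)\|_0^2\lesssim k^C|\log r| .
\]
So for each $j$ there is a sequence $r\to0$ along which
$|\log r|(\|\dot w\|_0^2+\|Nw\|_0^2)\to0$. All boundary terms at $r=0$
below vanish along that sequence.

Put $\rho=k^{-1+3\ep}$ and
$v_\pm=\frac12e^{\mp i\lambda r}(v\pm v'/i\lambda)$, so that
\[
v=e^{i\lambda r}v_++e^{-i\lambda r}v_-,\qquad
v'=i\lambda(e^{i\lambda r}v_+-e^{-i\lambda r}v_-).
\]
We take $a=v_-(\eta)$. For $M\geq2$ the quantities
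\[
A_M=\sup_{\rho\leq r\leq\eta}(\|v_+\|_M+\|v_-\|_M),\qquad
W_M=\Big(\int_0^\eta\|w\|_M^2\,dr\Big)^{1/2}
\]
are polynomially bounded, by the preceding bounds and \eqref{eq:ode}. Let
$m=\inf_M\ord A_M$ and $m'=\inf_M\ord W_M$. We prove three estimates,
each of which trades derivatives on $Y$ for a power of $k$.

\emph{Step 1: away from the tip.} We have
$v_\pm'=\pm e^{\mp i\lambda r}(v''+\lambda^2v)/2i\lambda$, so
\eqref{eq:ode} gives
\begin{equation}\label{eq:step1}
\|v_\pm(r)-v_\pm(\eta)\|_{M+2}\lesssim k^{2\ep-1}r^{-1}A_M\leq k^{-\ep}A_M,
\qquad\rho\leq r\leq\eta .
\end{equation}

\emph{Step 2: near the tip.} On $(0,\rho)$ write
$\ddot w+(k^2r^2-N^2)w=rF$, where $F=Qw+(k^2-\lambda^2)rw$. In this step
norms and inner products have index $M+2$. Thus
$(\int_0^\rho\|F\|^2dr)^{1/2}\lesssim k^{4\ep}W_M$. The function
\[
E=\|\dot w\|^2+k^2r^2\|w\|^2-\|Nw\|^2+2\Re\langle\dot w,w\rangle
\]
satisfies $E(\rho)\lesssim k^2\rho A_M^2$ and the Rellich identity
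\[
\dot E=2\|\dot w\|^2+2\|Nw\|^2+2r\Re\langle F,\dot w+w\rangle .
\]
Integration by parts gives
$\int_0^\rho\|w\|^2dr\leq2\rho\|w(\rho)\|^2+4\int_0^\rho\|\dot w\|^2dr$.
Let $G^2=\int_0^\rho(\|\dot w\|^2+\|w\|^2)\,dr$. Integrating $\dot E$
against $dr/r$, we find
\[
G^2\lesssim A_M^2+\rho\int_0^\rho\|\dot w\|^2\frac{dr}r
\lesssim(k\rho)^2A_M^2+\rho k^{4\ep}W_MG .
\]
Also $\int_\rho^\eta\|w\|^2dr\lesssim k^{2\ep}(\log k)A_M^2$. Therefore
$W_{M+2}\lesssim k^{3\ep}A_M+k^{7\ep-1}W_M$. As $7\ep<1$ and $m'<\infty$,
it follows that
\begin{equation}\label{eq:step2}
m'\leq m+3\ep .
\end{equation}

\emph{Step 3: a Wronskian.} For $p\geq0$ and $\Re z>0$, Schl\"afli's
integral \cite[10.9.6]{DLMF} gives $|J_p(z)|\leq2e^{|\Im z|}$. For
$|z|\geq1$ and $\vartheta=p\pi/2+\pi/4$ we also have, uniformly in $p$,
\begin{equation}\label{eq:bessel}
\sqrt{2\pi z}\,J_p(z)=e^{i(z-\vartheta)}+e^{-i(z-\vartheta)}
+O\big((1+p)^3e^{|\Im z|}/|z|\big).
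\end{equation}
This is Hankel's expansion with its error bound \cite[\S10.17(iv)]{DLMF}
if $|z|\geq1+p^2$, and follows from the previous estimate otherwise. By
Cauchy's inequalities it may be differentiated at $z=\lambda\eta$.

Let $\phi$ be a real normalized eigenfunction, $N\phi=p\phi$, and let
$q(r)=\sqrt{2\pi\lambda r}\,J_p(\lambda r)$. Then $q$ solves the first
equation \eqref{eq:ode} with $N=p$ and $Q=0$. Differentiating the
Wronskian gives
\[
\langle qv'-q'v,\phi\rangle\big|_{r=\eta}
=\sqrt{2\pi\lambda}\int_0^\eta J_p(\lambda r)\langle Qw,\phi\rangle\,dr .
\]
By \eqref{eq:bessel} the left side equals
\[
2i\lambda\langle e^{i\vartheta}v_+(\eta)-e^{-i\vartheta}v_-(\eta),\phi\rangle
+O\big((1+p)^{M+3}k^{2\ep}A_M\big).
\]
By the two Bessel estimates and Cauchy--Schwarz, the right side is
$O((1+p)^{M+5}k^\ep(\log k)W_M)$. Now $e^{-2i\vartheta}=-ie^{-i\pi p}$ is
the eigenvalue of $S$ on $\phi$. We sum over an eigenbasis in a
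sufficiently weak norm, using Weyl's law. With \eqref{eq:step2} this gives
\begin{equation}\label{eq:step3}
v_+(\eta)=Sa+O(k^{m-1+4\ep+0}).
\end{equation}

Since $S$ preserves each $\|\cdot\|_M$, estimates \eqref{eq:step1} and
\eqref{eq:step3} yield
\[
m_\alpha\leq m\leq\max\{m_\alpha,\ m-\ep,\ m-1+4\ep\}.
\]
Hence $m=m_\alpha$. Finally
$e^{\mp i\lambda r}v=v_\pm\mp(2i\lambda)^{-1}\pa_r(e^{\mp i\lambda r}v)$,
and the last term has order at most $m-1+2\ep$ as a distribution on
$(0,\eta)\times Y_\alpha$. The first inequality in \eqref{eq:step1} and
\eqref{eq:step3} complete the proof.
\end{proof}

\begin{coro}\label{cor:s}
Let $\alpha=\alpha(e)$. As distributions near $p_e$,
\begin{equation}\label{eq:sSa}
s_e=Sa+O(k^{m_\alpha-1+4\ep+0}).
\end{equation}
Uniformly near $p_e$, each derivative of $s_e$ is $O(k^{m_\alpha+0})$, and
$\pa_rs_e=O(k^{m_\alpha-1+4\ep+0})$. The numbers $m_\alpha$ are not all
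$-\infty$.
\end{coro}
\begin{proof}
By Proposition~\ref{prop:wf}(iii), the distribution $e^{-i\lambda r}v-s_e$
is negligible near $p_e$. This gives \eqref{eq:sSa}. As $Sa$ is
independent of $r$, the uniform bounds follow from
Lemma~\ref{lem:interp}. If every $m_\alpha$ were $-\infty$, no edge would
lie in $\WF_hu$, contrary to Proposition~\ref{prop:wf}(ii).
\end{proof}

\section{Passage along an edge}\label{sec:edge}

To each edge we attach the number $x_f=s_f(p_f)$, so that
$\ord x_f\leq m_{\alpha(f)}$. For each cone point we put
\[
M_\beta=\max\{\tau_f+m_{\alpha(f)}:\ f\text{ ends at }Y_\beta\},
\qquad\max\emptyset=-\infty .
\]

\begin{prop}\label{prop:edge}
We have $m_\beta\leq M_\beta$. There are constants $c_f\neq0$, depending
only on $X$ and $\eta$, such that, with
$t_f=c_fk^{-(n-1)/2}e^{i\lambda\ell_f}$,
\begin{align}
a|_{Y_\beta}&=\sum_{f\text{ ending at }Y_\beta}t_fx_f\,\delta_{y_{\bar f}}
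  +O(k^{M_\beta-\sigma+0}),\label{eq:a}\\
x_e&=\sum_{f\to e}D_{ef}\,t_fx_f+O(k^{M_{\alpha(e)}-\sigma+0}).\label{eq:x}
\end{align}
\end{prop}

Note that $|t_f|=k^{\tau_f+o(1)}$.

\begin{proof}
Let $b\geq0$ be a bump function supported close to $\eta/2$, let
$\varphi\in C^\infty(Y_\beta)$, and put
\[
\psi_0=\Omega^{-1/2}e^{ikr}b(r)\varphi(y),\qquad
I=\int e^{-\mu r}b(r)\,dr\gtrsim k^{-\ep}.
\]
The functions $e^{-\mu r}b\varphi$ are bounded in $C_c^\infty$, so
Proposition~\ref{prop:vertex} gives
\begin{equation}\label{eq:test}
\langle a,\varphi\rangle
=I^{-1}\int u\psi_0\,d\mathrm{vol}+O(k^{m_\beta-\sigma+0}).
\end{equation}
If $\varphi$ vanishes near every $y_{\bar f}$, the integral is negligible
by Proposition~\ref{prop:wf}(i). So let $\varphi$ be supported close to
one $y_{\bar f}$, and write $\alpha=\alpha(f)$ and $T=\ell_f-\eta$.

We send $\psi_0$ back along $f$. Embed a neighborhood of the segment from
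$p_{\bar f}$ to $p_f$ isometrically in a closed manifold, and there put
$\psi_t=e^{-it(\Delta-k^2)/2k}\psi_0$. This is the semiclassical
Schr\"odinger flow, which moves $\WF_h\psi_0$ along geodesics at unit
speed. Let $\chi$ be a cutoff equal to $1$ near the segment. Then $\psi_t$
is $O(k^{-\infty})$ on the support of $d\chi$ for $0\leq t\leq T$, and so
\[
\frac d{dt}\int\chi u\psi_t
=-i\,\frac{\lambda^2-k^2}{2k}\int\chi u\psi_t+O(k^{-\infty}).
\]
As $\lambda^2-k^2=-2ik\mu-\mu^2$, we get
\begin{equation}\label{eq:pair}
\int u\psi_0=e^{\mu T}\big(1+O(k^{-1+0})\big)\int\chi u\psi_T+O(k^{-\infty}).
\end{equation}

Since $p_f$ is not focal, each point $(r,y)$ near it is reached by one
geodesic close to $\bar f$ that issues from $Y_\beta$. The length $d(r,y)$
and the starting point $y'(r,y)$ of this geodesic are smooth functions.
The WKB approximation at a non-focal point \cite[\S12]{MF} states that
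\[
\psi_T=\Omega^{-1/2}e^{ikd}\Big(i^{-l}\,
\Big|\det\frac{\pa(d,y')}{\pa(r,y)}\Big|^{1/2}b(d-T)\varphi(y')
+O(k^{-1})\Big)+O(k^{-\infty}).
\]
Here $l$ is the Morse index, the term $O(k^{-1})$ is meant in $C_c^\infty$
near $p_f$, and we use coordinates on $Y$ in which $dy$ is Lebesgue
measure.

The differential of $d$ at $p_f$ is $-dr$. By
Proposition~\ref{prop:wf}(iii) we may therefore replace $v$ by
$e^{ikr}e^{\mu r}s_f$ in $\int\chi u\psi_T$. For fixed $r$, the resulting
phase $r+d$ has a critical point at $y=y_f$, with value $\ell_f$. Since
$\pa_yd=\theta$, its Hessian there is $(\pa\theta/\pa y')(\pa y'/\pa y)$,
which is invertible by \eqref{eq:nonconj}. We apply stationary phase in
$y$ \cite[Theorem 7.7.5]{Ho}. The two factors $|\det\pa y'/\pa y|^{\pm1/2}$
cancel, leaving a constant $c_f$, independent of $r$, of modulus
$(2\pi)^{(n-1)/2}|\det\pa\theta/\pa y'|^{-1/2}$. Corollary~\ref{cor:s}
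bounds the remainder and lets us replace $s_f(r,y_f)$ by $x_f$. Thus
\begin{multline*}
\int\chi u\psi_T=c_fk^{-\frac{n-1}2}e^{ik\ell_f}\Big(x_f\,\varphi(y_{\bar f})
\int e^{\mu r}b(\eta-r)\,dr\\
+e^{\mu\eta}\,O(k^{m_\alpha-1+4\ep+0})\Big).
\end{multline*}
The last integral equals $e^{\mu\eta}I$. Combining this with
\eqref{eq:test} and \eqref{eq:pair}, we obtain
\[
\langle a,\varphi\rangle=t_fx_f\,\varphi(y_{\bar f})
+O(k^{\tau_f+m_\alpha-\sigma+0})+O(k^{m_\beta-\sigma+0}).
\]
A partition of unity now gives $m_\beta\leq\max\{M_\beta,m_\beta-\sigma\}$.
Hence $m_\beta\leq M_\beta$, and \eqref{eq:a} follows.

Finally, let $\beta=\alpha(e)$. By (H2) the function
$s_e-\sum_{f\to e}t_fx_fS(\cdot,y_{\bar f})$ is tame near $p_e$. By
\eqref{eq:sSa} and \eqref{eq:a} its order is at most $M_\beta-\sigma$.
Lemma~\ref{lem:interp} lets us evaluate it at $p_e$, which gives
\eqref{eq:x}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

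Put $\delta_0=\min\{\sigma-2\kappa,\ n-1-2\nu L'\}>0$. Let $f$ be a
non-maximal edge. Then $2\ell_f\leq2L'$, and $\ell_f+L_0\leq2L'$ if $f$
shares a cone point with a maximal edge. Hence
\begin{equation}\label{eq:short}
\tau_f<0,\qquad\text{and in the latter case}\quad\tau_f\leq-\kappa-\delta_0 .
\end{equation}

By Corollary~\ref{cor:s} we may multiply $u$ by a power of $k$ so that
$\max_\gamma m_\gamma=0$. Choose $\beta$ with $m_\beta=0$. As
$M_\beta\geq0$, some edge $e$ ending at $Y_\beta$ has $\tau_e\geq0$. By
\eqref{eq:short}, $e$ is maximal and $\kappa\geq0$. Let $\alpha=\alpha(e)$.

Write $\equiv$ for equality modulo terms of order at most
$-\kappa-\delta_0$. Every $M_\gamma$ is at most $\kappa$, so the
remainders in \eqref{eq:a} and \eqref{eq:x} are $\equiv0$. By (H4) and
\eqref{eq:short}, $t_fx_f\equiv0$ for each edge $f\neq e,\bar e$ that ends
at $Y_\alpha$ or $Y_\beta$. We are left with four relations:
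\begin{align*}
a|_{Y_\beta}&\equiv t_ex_e\,\delta_{y_{\bar e}},&
x_e&\equiv D_e\,t_{\bar e}x_{\bar e},\\
a|_{Y_\alpha}&\equiv t_{\bar e}x_{\bar e}\,\delta_{y_e},&
x_{\bar e}&\equiv D_{\bar e}\,t_ex_e .
\end{align*}
The first gives $\ord x_e=-\kappa$. The second then gives $D_e\neq0$ and
$\ord x_{\bar e}=-2\kappa$. The third gives $m_\alpha=-\kappa$.

\emph{Suppose that $D_{\bar e}\neq0$.} The fourth relation gives
$\ord x_{\bar e}=0$. Hence $\kappa=0$, that is, $\nu=(n-1)/2L_0$. Knowing
this, we may run the argument again with a value of $\eta$ in
\eqref{eq:eta} fixed once and for all, so that $c_f$ and $\delta_0$ depend
only on $X$. Substituting the fourth relation in the second, we get
$(1-D_eD_{\bar e}t_et_{\bar e})x_e\equiv0$. Since $\ord x_e=0$, we have
$|x_e|=k^{o(1)}$ along a subsequence. Along it, for any $\delta<\delta_0$,
\[
C_e\,k^{-(n-1)}e^{2iL_0\lambda}=1+O(k^{-\delta}),\qquad
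C_e:=c_ec_{\bar e}D_eD_{\bar e}=C_{\bar e}.
\]
The real and imaginary parts of the logarithm of this equation are the two
formulas of the theorem.

\emph{It remains to rule out $D_{\bar e}=0$.} Since $m_\alpha=-\kappa$, we
have $M_\beta=0$. So the remainder in \eqref{eq:x} for $x_{\bar e}$ has
order at most $-\sigma<-2\kappa=\ord x_{\bar e}$. If $D_{\bar e}=0$, some
edge $f\neq e$, running from a cone point $Y_\gamma$ to $Y_\beta$, must
therefore satisfy
\begin{equation}\label{eq:last}
D_{\bar ef}\neq0,\qquad \tau_f+m_\gamma\geq-2\kappa .
\end{equation}
By \eqref{eq:short}, $m_\gamma>-\kappa$. In particular $\gamma\neq\alpha$.

We claim that $Y_\gamma$ is an endpoint of a maximal edge. If not, choose
$Y_{\gamma'}$ with $m_{\gamma'}$ largest among the cone points that are not
such endpoints. Some edge $f'$ ending there has
$m_{\gamma'}\leq\tau_{f'}+m_{\alpha(f')}$. As $\tau_{f'}<0$, the choice of
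$\gamma'$ forces $f'$ to start at an endpoint of a maximal edge. Then
$m_\gamma\leq m_{\gamma'}\leq\tau_{f'}<-\kappa$, a contradiction.

Thus $(e,f)$ is an exceptional pair. But \eqref{eq:last} implies
$\tau_f+2\kappa\geq0$, which reads
$\nu\geq3(n-1)/(4L_0+2\ell_f)\geq\Lambda_*$. This contradicts
$\nu<\Lambda_*$ and completes the proof. \qed

\appendix
\section{An example with an exceptional pair}

We show that $\Lambda_*$ cannot in general be replaced by $\Lambda$. The
resonances in the example come from paths that go back and forth along a
maximal geodesic and then turn onto another edge. Such paths give large
off-diagonal entries in the matrix $A_N^2$ of \cite[\S9]{HW}, which are
treated there as errors.

\begin{prop}
There is a $3$-manifold satisfying \textup{(H1)--(H4)}, with
$1/L_0<\Lambda_*<\Lambda$, that has resonances with
$|\Re\lambda_j|\to\infty$ and
$-\Im\lambda_j/\log|\Re\lambda_j|\to\Lambda_*$.
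\end{prop}

\begin{proof}
\emph{The links.} Let $y,y'$ be points at distance about $\pi/3$ on the
round sphere $(S^2,h_0)$, and let $z\in\{y,y'\}$. Consider the link metric
$(1+V)h_0$, where $V$ is small and is supported at distance more than
$\pi/2+2c$ from both points, for some $c>0$. For $V=0$ the kernel of $S$ is
supported on antipodal pairs. By finite speed of propagation,
$Z(t)=(\cos tN_V-\cos tN_0)(y,z)$ vanishes for $|t|<\pi+4c$. Since
$\sin tN$ is the Hilbert transform of $\cos tN$, and
$\pi/(t^2-\pi^2)=\int_0^\infty e^{-st}\sinh(\pi s)\,ds$ for $t>\pi$,
\[
S(y,z)=2\int_\pi^\infty\frac{Z(t)\,dt}{t^2-\pi^2}
=\frac2\pi\int_0^\infty s\sinh(\pi s)\,(G^V_s-G^0_s)(y,z)\,ds .
\]
Here $G^V_s$ is the kernel of $(\Delta_{h_0}+q(1+V))^{-1}$, with
$q=s^2+\frac14$. The exchange of integrals is allowed because $Z$ is the
fourth derivative of a bounded function. In particular $S(y,z)$ is real.

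We have $G_s^V-G_s^0=-qG_s^0VG_s^0+q^2G_s^0VG_s^VVG_s^0$ and
$\|qG^V_s\|_{L^2\to L^2}\leq2$. Also
$G^0_s(z,\cdot)=O(e^{-(\pi/2+c)s})$ on the support of $V$. Hence $S(y,z)$
depends continuously on $V$ and equals $-\int K_zV+O(\|V\|_\infty^2)$, where
\[
K_z(x)=\frac2\pi\int_0^\infty sq\sinh(\pi s)\,G_s^0(y,x)G_s^0(z,x)\,ds .
\]
By its radial equation, $G^0_s$ is a positive, strictly decreasing function
of distance. Take a bump $V_1\geq0$ near $-y$, and a copy $V_2$ rotated
about the axis $y$ so that its support is farther from $y'$. Then
\[
\int K_yV_1=\int K_yV_2>0,\qquad \int K_{y'}V_1>\int K_{y'}V_2 .
\]
For small $\varepsilon>0$, the choice $V=\varepsilon V_1$ gives
$S(y,y)\neq0$. By the intermediate value theorem, some
$V=\varepsilon(V_1-\vartheta V_2)$ with $\vartheta=1+O(\varepsilon)$ gives
$S(y,y)=0\neq S(y,y')$.

\emph{The manifold.} Take a nearly regular tetrahedron $P_1P_2P_3P_4$ in
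$\mathbb R^3$ with $|P_1P_2|=|P_3P_4|=L_0$. Let $\ell=|P_2P_3|<L_0$ be the
greatest of the other four lengths, and let these four and $L_0$ be
independent over $\mathbb Q$. Choose disjoint closed balls about the $P_i$,
no three of which meet a line. In each ball use the metric
$dr^2+r^2(1+\chi(r)V)h_0$, where $\chi$ is a cutoff equal to $1$ near $0$.
At each vertex let $y$ point along the maximal side, and at $P_2,P_3$ let
$y'$ point along $P_2P_3$. Use the first choice of $V$ at $P_1,P_4$ and the
second at $P_2,P_3$.

Consider a geodesic that crosses a ball and misses its center, and let
$|\theta|$ be its angular momentum, measured by $h(r)$. Its radial speed is
$(1-|\theta|^2/r^2)^{1/2}$, its angular speed is $|\theta|/r^2$, and
$d\log|\theta|/dr=O(\varepsilon)$. So its projection to $S^2$ has length
within $o(1)$ of the Euclidean value, and solves the round geodesic
equation up to an integrated error $o(1)$, uniformly as $\varepsilon\to0$.
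It thus leaves the ball close to the straight line along which it entered.

For small $\varepsilon$, therefore, no geodesic visits the balls more than
twice. This gives (H1) and shows that the edges are the oriented sides of
the tetrahedron. Hypothesis (H2) holds because $\pi$-related points are
nearly antipodal. Hypothesis (H3) holds because, between the balls, the
fronts from the two ends of a side are Euclidean spheres. Hypothesis (H4)
is clear. The pair $(P_1P_2,P_3P_2)$ is exceptional, $2L'=L_0+\ell$, and
\[
\frac1{L_0}<\Lambda_*=\frac3{2L_0+\ell}
<\min\Big\{\frac3{2L_0},\frac2{L_0+\ell}\Big\}=\Lambda .
\]

\emph{The resonances.} We combine two known results, as in \cite{Ga}. By
\cite{FW}, the singularity of the wave trace at $T>0$ is a sum over the
closed paths of edges of length $T$. A path with $l$ diffractions
contributes a conormal term whose amplitude is, modulo lower order,
$\xi^{-l(n-1)/2}$ times a nonzero constant times the product of its
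diffraction coefficients. By \cite[Theorem 3]{Ga}, which rests on
\cite{SZ}, amplitudes of exact order $-l_m$ at times $T_m\to\infty$ force
infinitely many resonances with $-\Im\lambda\leq\nu\log|\Re\lambda|$
whenever $\nu>\lim l_m/T_m$.

Take $T_m=m(4L_0+2\ell)$. By independence, a closed path of this length
consists of $2m$ crossings of $P_2P_3$ and $2m$ excursions $P_2P_1P_2$ or
$P_3P_4P_3$. It has $6m$ diffractions. Its product of coefficients vanishes
if two excursions are consecutive. The only other path is the $m$th iterate
of $P_1P_2P_3P_4P_3P_2P_1$, whose product is nonzero. So $l_m=6m$ and
$l_m/T_m=\Lambda_*$, and for each $\nu>\Lambda_*$ there are infinitely many
such resonances. Every $C_e$ vanishes, so by Theorem~\ref{thm:main} there
are only finitely many with $|\Re\lambda|\geq2$ for each $\nu<\Lambda_*$.
A diagonal argument gives the required sequence.
\end{proof}

\begin{thebibliography}{DLMF}

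\bibitem[BW]{BW} D. Baskin and J. Wunsch, \emph{Resolvent estimates and
local decay of waves on conic manifolds}, J. Differential Geom. 95 (2013),
183--214.

\bibitem[Bu]{Bu} N. Burq, \emph{P\^oles de diffusion engendr\'es par un
coin}, Ast\'erisque 242 (1997).

\bibitem[CT]{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of
waves by conical singularities I, II}, Comm. Pure Appl. Math. 35 (1982),
275--331 and 487--529.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions},
Chapter 10.

\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of
scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem[FW]{FW} G. A. Ford and J. Wunsch, \emph{The diffractive wave trace
on manifolds with conic singularities}, Adv. Math. 304 (2017), 1330--1385.

\bibitem[Ga]{Ga} J. Galkowski, \emph{A quantitative Vainberg method for
black box scattering}, Comm. Math. Phys. 349 (2017), 527--549.

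\bibitem[HW]{HW} L. Hillairet and J. Wunsch, \emph{On resonances generated
by conic diffraction}, Ann. Inst. Fourier 70 (2020), 1715--1752.

\bibitem[Hi]{Hi} P. Hintz, \emph{Semiclassical propagation through cone
points}, Anal. PDE 17 (2024), 3477--3550.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial
differential operators I}, Springer, 1983.

\bibitem[Le]{Le} G. Lebeau, \emph{Contr\^ole de l'\'equation de
Schr\"odinger}, J. Math. Pures Appl. 71 (1992), 267--291.

\bibitem[MF]{MF} V. P. Maslov and M. V. Fedoriuk, \emph{Semi-classical
approximation in quantum mechanics}, Reidel, 1981.

\bibitem[MW]{MW} R. Melrose and J. Wunsch, \emph{Propagation of
singularities for the wave equation on conic manifolds}, Invent. Math. 156
(2004), 235--299.

\bibitem[SZ]{SZ} J. Sj\"ostrand and M. Zworski, \emph{Lower bounds on the
number of scattering poles}, Comm. Partial Differential Equations 18
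(1993), 847--858.

\bibitem[Wu]{Wu} J. Wunsch, \emph{A Poisson relation for conic manifolds},
Math. Res. Lett. 9 (2002), 813--828.

\bibitem[Ya]{Ya} M. Yang, \emph{Propagation of polyhomogeneity,
diffraction, and scattering on product cones}, J. Spectr. Theory 12 (2022),
381--415.

\end{thebibliography}
\end{document}
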